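\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Projections in noncommutative tori and Gabor frame sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $g$ in the Heisenberg module of a lattice $\Lambda\subset\R^{2d}$ yields a projection in the noncommutative torus of $\Lambda$ when it satisfies Rieffel's condition. Tight Gabor frames provide solutions of this condition, but in general there are others. We determine all lattices for which a nonzero Schwartz solution exists. They are the non-rational lattices and the rational lattices with $p+q\ge d+2$, where $p^2$ and $q^2$ are the indices of $\Lambda\cap\Lambda^\circ$ in $\Lambda^\circ$ and in $\Lambda$. For every other lattice, solutions of Sobolev order $s$ exist if and only if $s<\max(p,q)$. This also decides for which lattices Rieffel's condition is equivalent to the Wexler-Raz relations. Furthermore we find all possible traces of the projections, except for some of the largest values on rational lattices with $d\ge4$ and many repeated small prime factors.
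\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a noncommutative torus is visible in its projections, and Rieffel \cite{ri81} gave a general method to produce them from equivalence bimodules. The present paper determines when this method succeeds for the Heisenberg module of a lattice, and studies the traces that it produces.

For $z=(x,\omega)\in\R^{2d}$ let $\pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$. A lattice $\Lambda\subset\R^{2d}$ and a function $g$ define the {\it Gabor system} $\G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$. The operators $\pi(\lambda)$ generate a noncommutative torus. If $g$ is a Schwartz function, or lies in Feichtinger's algebra $M^1$, then this torus contains
\[
 P_g={}_\Lambda\langle g,g\rangle=\sum_{\lambda\in\Lambda}\langle g,\pi(\lambda)g\rangle\pi(\lambda),
\]
and $P_g$ is a projection exactly when {\it Rieffel's condition} $P_gg=g$ holds. The {\it adjoint lattice} $\Lambda^\circ$ consists of all $z$ such that $\pi(z)$ commutes with $\pi(\Lambda)$. We call $\Lambda$ {\it rational} if the symplectic form is rational on $\Lambda$. In that case we use the integers
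\[
 p=[\Lambda^\circ:\Lambda\cap\Lambda^\circ]^{1/2},\qquad q=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2},
\]
which satisfy $\vol(\Lambda)=p/q$.

Luef \cite{lu11} connected Rieffel's condition with the {\it Wexler-Raz relations}
\begin{equation}\label{WR}
 \langle g,\pi(\lambda^\circ)g\rangle=\vol(\Lambda)\,\delta_{\lambda^\circ,0}\quad\text{for all }\lambda^\circ\in\Lambda^\circ,
\end{equation}
which say that $\G(g,\Lambda)$ is a Parseval frame for $L^2(\R^d)$. In this way he found the range of existence of Boca's Gaussian projection \cite{bo99}. Theorems 3.3 and 4.1 of \cite{lu11} state that the two conditions are equivalent. The relations \eqref{WR} do imply Rieffel's condition. The converse needs a further hypothesis, since Rieffel's condition only says that $\G(g,\Lambda)$ is a Parseval frame for its closed span; compare \cite{jalu}.

The solvability of \eqref{WR} is now understood. Jakobsen and Luef \cite{jalu} treated non-rational lattices. For rational lattices Enstad, Thiel and Vilalta \cite{etv} found Schwartz solutions when $q-p\ge d$. De Dios Pont, Liehr and Taylor \cite{dlt} found lattices with $\vol(\Lambda)<1$ and no such solution. Caragea and Pfander \cite{capf} then proved that $q-p\ge d$ is necessary, and they determined the optimal regularity of frame atoms on the other rational lattices. Liu, Ma, Pan and Zheng \cite{lmpz} extended the criterion to locally compact abelian groups by means of embeddings of vector bundles. These results concern frames for the whole space. Balian-Low theorems for subspaces of $L^2(\R)$, under additional assumptions on duals or on invariance, are given in \cite{gaha,clpp}.

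Our main result, Theorem \ref{main}, settles the existence problem for Rieffel's condition itself, for every lattice. A nonzero solution exists in the Schwartz class, or in $M^1$, if and only if $\Lambda$ is non-rational or
\[
 p+q\ge d+2 .
\]
On each remaining lattice the spectrum of $P_g$ is the full interval $[0,\|P_g\|]$ for every $g\in M^1$, and solutions of Sobolev order $s$ exist precisely for $s<\max(p,q)$. It follows that the equivalence stated in \cite{lu11} is valid exactly when $\Lambda^\circ\subset\Lambda$ or when neither condition has a nonzero solution.

The obstruction is a Balian-Low inequality for subspaces. On a rational lattice every nonzero projection $P_g$ has trace $k/q$ for an integer $k$ with
\begin{equation}\label{ineq}
 p+q-2k\ge d .
\end{equation}
The inequality of Caragea and Pfander is the case $k=p$. For smaller $k$ there is a second, arithmetic obstruction, which has no counterpart for frames. Using both we find all traces in three situations: for non-rational lattices, for all lattices with $d\le3$, and for all rational lattices satisfying a condition on the primes below $d$. For any other lattice fewer than $\log_2\min(p,q)$ values of $k$ remain undecided.

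Section 2 translates the problem into one about bundle maps of constant rank. Section 3 contains the obstructions, the constructions and the main results. The last section completes the case $d=3$ and describes what is left open.

\section{Heisenberg modules over noncommutative tori}

\subsection{Basics on Rieffel's condition}

Let $\A$ be the $C^*$-algebra generated by $\pi(\Lambda)$. It has the faithful trace $\tr\sum a(\lambda)\pi(\lambda)=a(0)$. The elements with rapidly decreasing coefficients form a dense subalgebra $\A^\infty$, which is closed under holomorphic functional calculus \cite{co80}. The {\it Heisenberg module} $V$ is the completion of $\Sch=\Sch(\R^d)$ for the inner product ${}_\Lambda\langle f,g\rangle=\sum_\lambda\langle f,\pi(\lambda)g\rangle\pi(\lambda)$. It is a finitely generated projective left $\A$-module of trace $\vol(\Lambda)$ \cite{ri88}.

Besides $\Sch$ and $M^1$ we use, for $s\ge0$, the Sobolev-type modulation spaces
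\[
 M^2_s=\{g:\ (1+|t|)^sg\in L^2(\R^d),\ (1+|\omega|)^s\hat g\in L^2(\R^d)\}.
\]
We refer to \cite{gr01} for these spaces and for the standard facts of Gabor analysis. Let $D_gc=\sum_\lambda c(\lambda)\pi(\lambda)g$ be the synthesis operator.

\begin{definition}
A nonzero $g\in L^2(\R^d)$ is a Rieffel atom if $\G(g,\Lambda)$ is a Parseval frame for its closed span, that is, if $D_g:\ell^2(\Lambda)\to L^2(\R^d)$ is a partial isometry. We put
\[
 \T(\Lambda)=\{\|g\|_2^2:\ g\in\Sch\text{ is a Rieffel atom}\}.
\]
\end{definition}

The following lemma is essentially known.

\begin{lemma}\label{basic}
Let $g\in M^1$ be nonzero. Then $P_g$ and $D_g^*D_g$ have the same spectrum. In particular, $P_g$ is a projection if and only if $g$ is a Rieffel atom. In that case
\[
 \tr P_g=\|g\|_2^2\le\min(1,\vol(\Lambda)),
\]
and \eqref{WR} holds if and only if $\|g\|_2^2=\vol(\Lambda)$.
\end{lemma}

\begin{proof}
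Identify $\ell^2(\Lambda)$ with $L^2(\A,\tr)$. Since ${}_\Lambda\langle Ag,g\rangle=AP_g$, the operator $D_g^*D_g$ is right multiplication by $P_g$. This gives the statement on spectra. For a Rieffel atom, Janssen's representation
\[
 D_gD_g^*=\vol(\Lambda)^{-1}\sum_{\lambda^\circ\in\Lambda^\circ}\langle g,\pi(\lambda^\circ)g\rangle\pi(\lambda^\circ)
\]
is a projection of trace $\|g\|_2^2/\vol(\Lambda)$ in the noncommutative torus of $\Lambda^\circ$. In either torus a projection has trace at most $1$, with equality only for the identity.
\end{proof}

\subsection{Rational lattices and vector bundles}

Let $\Lambda$ be rational. By the normal form for integral alternating matrices, a symplectic map takes $\Lambda$ to $\prod_{i=1}^d(p_i\Z\times q_i^{-1}\Z)$, where
\begin{equation}\label{normal}
 \gcd(p_i,q_i)=1,\qquad p_1\mid p_2\mid\dots\mid p_d,\qquad q_d\mid q_{d-1}\mid\dots\mid q_1 .
\end{equation}
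We call $(p_1/q_1,\dots,p_d/q_d)$ the {\it type} of $\Lambda$. We have $p=\prod p_i$ and $q=\prod q_i$. The associated metaplectic operator is unitary, preserves $\Sch$, $M^1$ and $M^2_s$, and intertwines the time-frequency shifts up to phases. We may therefore assume that $\Lambda$ is this product lattice.

Let $X=X_1\times\dots\times X_d$ with $X_i=\R^2/\Z^2$, and put $X_S=\prod_{i\in S}X_i$ for a set $S$ of indices. Choose integers $\alpha_i,\beta_i$ with $p_i\beta_i-q_i\alpha_i=1$. The next statement is the Zibulski-Zeevi representation \cite{zz} in the language of bundles; see also \cite{lmpz}.

\begin{proposition}\label{ZZ}
There are Hermitian vector bundles $E_i,F_i$ on $X_i$ of ranks $p_i,q_i$ and degrees $\alpha_i,\beta_i$ with the following property. Put $E=E_1\boxtimes\dots\boxtimes E_d$ and $F=F_1\boxtimes\dots\boxtimes F_d$. There is a linear bijection $g\mapsto\Phi_g$ from $L^2(\R^d)$ onto the $L^2$-sections of $\Hom(E,F)$ such that:
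\begin{enumerate}
\item[(a)] $\int_X\operatorname{Tr}(\Phi_g^*\Phi_g)=q\|g\|_2^2$.
\item[(b)] $D_g$ is bounded if and only if $\Phi_g$ is essentially bounded. Up to unitaries on both sides, $D_g$ is then the sum of $q$ copies of the direct integral of the transpose of $\Phi_g$.
\item[(c)] $M^2_s$ corresponds to the Sobolev space $H^s$ of sections, and $\Sch$ to the smooth sections. If $g\in M^1$, then $\Phi_g$ is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
We give the formulas for $d=1$; in general one uses them in each variable. Let $W_n(\omega)$ be the space of sequences with $u_{j+n}=e^{2\pi i\omega}u_j$ for $j\in\Z$, with the Euclidean norm over one period. Define $\Phi_g(x,\omega):W_p(\omega)\to W_q(\omega)$ by
\[
 (\Phi_g(x,\omega)u)_j=\sqrt q\sum_{l\in\Z}g(x+pj-ql)\,u_l .
\]
For the shift $(Uu)_j=u_{j+1}$ we have $\Phi_g(x+1,\omega)=U^\beta\Phi_g(x,\omega)U^{-\alpha}$. Let $E$ and $F$ have the fibers $W_p(\omega)$ and $W_q(\omega)$, glued in the variable $x$ by $U^\alpha$ and $U^\beta$. Since $\det U=\pm e^{2\pi i\omega}$, their degrees are $\alpha$ and $\beta$ for a suitable orientation.

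For $0\le x<1$, the Fourier coefficients in $\omega$ of the entries of $\Phi_g$ are the numbers $\sqrt q\,g(x+n)$, $n\in\Z$, each taken once. This gives the bijection and (a).

Write $D_gc(t)=\sum_jc_j(t)g(t+pj)$ with $q$-periodic functions $c_j$. Then
\[
 \|c\|^2=\frac1q\int_0^q\sum_j|c_j(x)|^2dx,\qquad
 D_gc(x-ql)=\sum_jg(x+pj-ql)c_j(x).
\]
Thus $D_g$ is the direct integral over $0\le x<q$ of the transposes of the matrices $\sqrt q\,(g(x+pj-ql))_{j,l}$. These matrices are invariant under $(j,l)\mapsto(j+q,l+p)$, and Fourier series decompose them into the $\Phi_g(x,\omega)$. This is (b).

The entries of $\Phi_g$ are translates of a Zak transform of $g$, which is continuous for $g\in M^1$. The Zak transform turns $d/dt$ into $\partial_x$, and multiplication by $t$ into $x+\mathrm{const}\cdot\partial_\omega$. This gives (c) for integers $s$ and for $\Sch$. Other values of $s$ follow by interpolation.
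\end{proof}

Hence a nonzero $g$ is a Rieffel atom exactly when $\Phi_g$ is a partial isometry almost everywhere. We call an integer $k\ge1$ {\it admissible} if there are bundles $G,K,C$ on $X$ with
\begin{equation}\label{split}
 E\cong G\oplus K,\qquad F\cong G\oplus C,\qquad \operatorname{rank}G=k .
\end{equation}
Equivalently, there is a continuous map $E\to F$ of constant rank $k$. A continuous field of partial isometries has constant rank. Conversely, the bundles and isomorphisms in \eqref{split} can be taken smooth, and polar decomposition then gives a smooth partial isometry of rank $k$. Therefore
\begin{equation}\label{TL}
 \T(\Lambda)=\{k/q:\ k\text{ is admissible}\},
\end{equation}
and Rieffel atoms in $M^1$ give the same set of traces.

Let $t_i\in H^2(X;\Z)$ be the pullback of the orientation class of $X_i$, so $t_i^2=0$. Put
\[
 \xi=\sum_i\frac{\alpha_it_i}{p_i},\qquad \eta=\sum_i\frac{\beta_it_i}{q_i},\qquad w=\eta-\xi=\sum_i\frac{t_i}{p_iq_i}.
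\]
Note that $w^d\ne0$. The Chern character is multiplicative, so $\operatorname{ch}E=pe^\xi$ and $\operatorname{ch}F=qe^\eta$. Since $H^*(X;\Z)$ is torsion-free, the total Chern classes are $c(F)=(1+\eta)^q$ and
\begin{equation}\label{chern}
 c(E)=(1+\xi)^p=\sum_{S}\frac{p(p-1)\cdots(p-|S|+1)}{\prod_{i\in S}p_i}\prod_{i\in S}\alpha_it_i .
\end{equation}
The fractions in \eqref{chern} are integers.

We use two standard facts about complex vector bundles on a finite connected complex of dimension at most $2n$; see \cite{hu}.
\begin{enumerate}
\item[(V1)] A bundle of rank $k$ embeds into every bundle of rank at least $k+n$.
\item[(V2)] Every $K$-theory class of rank at least $n$ is the class of a bundle, and this bundle is unique up to isomorphism.
\end{enumerate}
Below this range we need a local-global principle in the spirit of Sullivan \cite{su}.

\begin{lemma}\label{congr}
For every $n\ge1$ there is an integer $N\ge1$ with the following property. Let $\kappa=1+\kappa_1+\dots+\kappa_n$ with $\kappa_j\in H^{2j}(X;\Z)$. Suppose that, modulo each prime power dividing $N$, the class $\kappa$ is congruent to the total Chern class of some bundle of rank $n$. Then $\kappa$ is the total Chern class of a bundle of rank $n$.
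\end{lemma}

\begin{proof}
Put $B=\prod_{j=1}^nK(\Z,2j)$ and $B_m=\prod_{j=1}^nK(\Z/m,2j)$. The Chern classes define a rational equivalence $BU(n)\to B$, whose fiber is simply connected and has finite homotopy groups. Its Moore-Postnikov tower consists of principal fibrations with finite coefficient groups \cite[Section 4.3]{ha}.

We claim that each stage $Y\to B$ is a fiber product of fibrations $Y_\ell\to B$, indexed by finitely many primes $\ell$, with two properties. The homotopy groups of the fiber of $Y_\ell$ are finite $\ell$-groups, and $Y_\ell$ is pulled back from a fibration over some $B_{\ell^m}$.

Assume this for one stage, and let $\Gamma$ be a finite abelian $\ell$-group. The cohomology of Eilenberg-MacLane spaces satisfies $H^*(B;\Gamma)=\varinjlim_mH^*(B_{\ell^m};\Gamma)$. By the Serre spectral sequence, $H^*(Y_\ell;\Gamma)$ is likewise the direct limit of the cohomology of the models of $Y_\ell$ over the $B_{\ell^m}$. Also $H^*(Y;\Gamma)=H^*(Y_\ell;\Gamma)$, because the fibers for the other primes are acyclic with coefficients in $\Gamma$. So the $\ell$-primary part of the next Postnikov invariant comes from one of these models. This proves the claim by induction.

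Choose a stage beyond $\dim X$, and let $N$ be the product of its numbers $\ell^m$. The map $\kappa:X\to B$ lifts to $BU(n)$ if and only if it lifts to every $Y_\ell$. The existence of a lift to $Y_\ell$ depends only on $\kappa$ modulo $\ell^m$.
\end{proof}

\section{Projections in noncommutative tori}

We begin with a rational lattice and an integer $1\le k\le\min(p,q)$, and we put
\[
 a=\min(p,q)-k,\qquad b=\max(p,q)-k .
\]
Thus \eqref{ineq} reads $a+b\ge d$. Condition \eqref{split} is symmetric in $E$ and $F$. Exchanging them, and reversing the orientations and the order of the $X_i$, preserves all our conventions. In proofs we may therefore assume $p\le q$, so that $K$ has rank $a$ and $C$ has rank $b$.

For a bundle $W$ of rank $n$ write $c_W(z)=\sum_jc_j(W)z^{n-j}$. From \eqref{split} we get
\begin{equation}\label{factor}
 c_G(z)c_K(z)=(z+\xi)^p,\qquad c_G(z)c_C(z)=(z+\eta)^q,
\end{equation}
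and consequently
\begin{equation}\label{key}
 (z+\xi)^pc_C(z)=(z+\eta)^qc_K(z).
\end{equation}
The first obstruction is a purely algebraic consequence of \eqref{key}. It is the analogue of Westwick's bound for linear spaces of matrices of constant rank \cite{we}. The use of Chern classes in that problem goes back to Sylvester \cite{sy}.

\begin{lemma}\label{obstr}
Suppose that \eqref{key} holds for monic polynomials $c_K,c_C$ of degrees $p-k$ and $q-k$ over $H^{\mathrm{ev}}(X;\Q)$. Then $a+b\ge d$.
\end{lemma}

\begin{proof}
Write $c_K(z-\xi)=\sum_{i=0}^a\kappa_iz^{a-i}$, so $\kappa_0=1$. By \eqref{key} the polynomial $(z+w)^qc_K(z-\xi)$, of degree $q+a=p+b$, is divisible by $z^p$. Hence $\sum_i\binom q{j-i}w^{j-i}\kappa_i=0$ for $j>b$. Multiplication by $w^{a+b+1-j}$ gives
\[
 \sum_{i=0}^a\binom q{j-i}\,w^{a+b+1-i}\kappa_i=0,\qquad j=b+1,\dots,a+b+1 .
\]
The square matrix $\big(\binom q{j-i}\big)$ of this system is invertible over $\Q$. Indeed, let $(y_i)$ be in its kernel and put $Q(z)=(1+z)^q\sum_iy_iz^i$. Since $k\ge1$, we have $a+b+1\le q+a$. So $a+1$ of the $q+a+1$ coefficients of $Q$ vanish, and $Q$ has at most $q$ monomials. The equations $(z\frac{d}{dz})^nQ(-1)=0$ for $0\le n<q$ form a Vandermonde system, which forces $Q=0$.

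Thus all $w^{a+b+1-i}\kappa_i$ vanish. In particular $w^{a+b+1}=0$, whereas $w^d\neq0$.
\end{proof}

The second obstruction uses the integrality of Chern classes.

\begin{lemma}\label{divis}
Let $k$ be admissible. If a positive integer $N$ divides $b+1$ of the $p_i$, or $b+1$ of the $q_i$, then $N$ divides $b!$.
\end{lemma}

\begin{proof}
We only use that $K$ and $C$ have rank at most $b$, so the two cases are symmetric. Let $N\mid p_i$ for $i\in S$, where $|S|=b+1$. Restrict to $X_S$, and use coefficients in $R=\Z[1/\prod_{i\in S}q_i]$. Then $\eta$ has coefficients in $R$, and $R/NR=\Z/N$.

Putting $z=1-\eta$ in \eqref{key} gives $(1-w)^p\gamma=\kappa$, where $\gamma,\kappa\in H^{\mathrm{ev}}(X_S;R)$ have constant term $1$ and vanish in the top degree $2b+2$. Let $\gamma_U$ be the coefficient of $\prod_{i\in U}t_i$ in $\gamma$, with respect to the standard monomial basis. The top degree of the identity, multiplied by $p^{-1}\prod_{i\in S}p_iq_i$, reads
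\[
 \sum_{\emptyset\ne U\subset S}(-1)^{|U|}(p-1)\cdots(p-|U|+1)\,\gamma_{S\setminus U}\prod_{i\in S\setminus U}p_iq_i=0 .
\]
All terms with $U\ne S$ lie in $NR$. The remaining term is $\pm(p-1)\cdots(p-b)$, which is congruent to $\pm b!$ modulo $N$.
\end{proof}

For a prime $\ell$ let $r_\ell$ be the number of $i$ with $\ell\mid p_i$, and let $r'_\ell$ be the number of $i$ with $\ell\mid q_i$. Put $r=\max_\ell r_\ell$ and $r'=\max_\ell r'_\ell$. By \eqref{normal}, $r$ and $r'$ count the indices with $p_i>1$ and with $q_i>1$, respectively.

\begin{definition}
A prime $\ell$ is tame for $k$ if $r_\ell+r'_\ell\le b$, or if $\min(r_\ell,r'_\ell)\le a$ and $\max(r_\ell,r'_\ell)\le b$.
\end{definition}

\begin{theorem}\label{traces}
Let $\Lambda$ be rational and $1\le k\le\min(p,q)$.
\begin{enumerate}
\item[(a)] If $k/q\in\T(\Lambda)$, then $p+q-2k\ge d$ and every prime $\ell>b$ is tame for $k$.
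\item[(b)] If $p+q-2k\ge d$ and every prime is tame for $k$, then $k/q\in\T(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The inequality is Lemma \ref{obstr}. For $\ell>b$, Lemma \ref{divis} gives $\max(r_\ell,r_\ell')\le b$. If $p=q$, then $a=b$ and $\ell$ is tame. Otherwise $0<|p-q|\le b<\ell$. Then $\ell$ does not divide both $p$ and $q$, so $\min(r_\ell,r'_\ell)=0$ and $\ell$ is again tame.

(b) Let $p\le q$. By \eqref{TL} we have to show that $k$ is admissible. Bundles on a two-torus are classified by rank and degree. In particular $E$ is a sum of line bundles. If $b\ge d$, then a sum of $k$ of them embeds into $F$ by (V1). From now on let $b<d$, so that $1\le a\le b$.

We shall use partitions $\{1,\dots,d\}=I\sqcup M\sqcup J$. Suppose that $E_i$ is a sum of copies of one line bundle $L_i$ for $i\notin I$, and that $F_i$ is a sum of copies of one line bundle $L_i'$ for $i\notin J$. Put $L_i=L_i'$ on $I$ and $L_i'=L_i$ on $J$. Let $L$ and $L'$ be the exterior tensor products of the $L_i$ and of the $L_i'$. Then
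\begin{equation}\label{pull}
 E\otimes L^{-1},\quad L'\otimes L^{-1},\quad F\otimes L'^{-1}
 \quad\text{are pulled back from}\quad X_I,\ X_M,\ X_J,
\end{equation}
respectively. This allows us to apply (V1) and (V2) on smaller tori.

\smallskip
{\it Step 1: the case $k<d$.} Here $p\le q\le2d-2$. The sets $\{i:p_i>1\}$ and $\{i:q_i>1\}$ are a final and an initial segment. If they met, then $pq$ would be a product of at least $d+1$ factors larger than $1$, not all equal to $2$. This is impossible because $3\cdot2^d>(2d-2)^2$. So the two sets are disjoint, and \eqref{pull} is available whenever $I$ contains the first and $J$ contains the second. Tameness gives $r'\le b$.

If $r\le a$, choose such a partition with $|I|\le a$, $M=\emptyset$ and $|J|\le b$. Then $L=L'$, and $L^{\oplus k}$ embeds into both $E$ and $F$ by (V1).

Now let $r>a$. We first check that $r+r'\le b$. From $k\le a+b-1$ and $a\le r-1$ we get
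\[
 2^r\le p\le2a+b-1\le b+2r-3,\qquad 2^{r'}\le q\le2b+r-2 .
\]
If $r+r'>b$, then $n=b-r$ satisfies $n\ge2^r-3r+3$ and $2^{n+1}\le2n+3r-2$. Since $r\ge2$, this leaves $(r,b)=(2,3),(2,4),(3,5)$, and then $(p,q)=(4,6),(4,7),(8,11)$, respectively. In these cases $r'=1$ and $r+r'\le b$ after all.

We can thus choose the partition with $|I|=r$, $|J|=b-r$ and $|M|=d-b\le a$. By \eqref{pull} and (V2) there are bundles $C_1$ and $K$, of ranks $r$ and $a$, with
\[
 [C_1]=(p+r)[L]-[E],\qquad [K]=(p+r)[L]-(k+r)[L'].
\]
After tensoring with $L^{-1}$, the bundles $E,K,C_1,L'$ all come from $X_{I\cup M}$. Since $2^r\ge3r-2\ge r+2a$, we have $k=p-a\ge r+a\ge|I\cup M|$. Hence (V2) gives a bundle $G$ of rank $k$ with
\[
 G\oplus K\cong E,\qquad G\oplus C_1\cong L'^{\oplus(k+r)}.
\]
The last bundle embeds into $F$ by (V1) on $X_J$, because $q-(k+r)=|J|$.

\smallskip
{\it Step 2: solutions modulo a prime power.} Let $k\ge d$, and fix a prime power $\ell^m$. Since $\ell$ is tame and $b<d\le a+b$, there is a partition with $I\supset\{i:\ell\mid p_i\}$ and $J\supset\{i:\ell\mid q_i\}$ that fits one row of the following table.
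\[
\begin{array}{l|c}
 \text{sizes}&\text{ranks}\\ \hline
 |I|\le a,\ M=\emptyset,\ |J|\le b&(-a,\,0,\,b)\\
 |I|\le b,\ M=\emptyset,\ |J|\le a&(b,\,0,\,-a)\\
 |I|+|J|=b,\ |M|\le a&(|I|,\,-a,\,|J|)
\end{array}
\]
For $i\notin I$ replace the degree $\alpha_i$ by a multiple of $p_i$ that is congruent to it modulo $\ell^m$. For $i\notin J$ replace $\beta_i$ in the same way by a multiple of $q_i$. The resulting bundles $\tilde E,\tilde F$ satisfy \eqref{pull}. By \eqref{chern} and its analogue for $F$, they have the same Chern classes as $E,F$ modulo $\ell^m$. For any integers $u,v$ we have
\[
 [\tilde F]-[\tilde E]=\big(u[L]-[\tilde E]\big)+\big(v[L']-u[L]\big)+\big([\tilde F]-v[L']\big).
\]
Since $q-p=b-a$, we can choose $u,v$ so that the three terms have the ranks in the table. By \eqref{pull} and (V2), the term of rank $-a$ is the negative of a bundle, and the other two terms are bundles. Put $\sigma=c(F)c(E)^{-1}\in H^{\mathrm{ev}}(X;\Z)$. We have found bundles $K_{\ell,m}$ and $C_{\ell,m}$, of ranks $a$ and $b$, with
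\begin{equation}\label{local}
 c(C_{\ell,m})\equiv c(K_{\ell,m})\,\sigma\pmod{\ell^m}.
\end{equation}

\smallskip
{\it Step 3: from local to global.} Consider classes $\kappa=1+\kappa_1+\dots+\kappa_a$ with $\kappa_j$ of degree $2j$. The requirement that $\kappa\sigma$ vanish in all degrees above $2b$ is an inhomogeneous linear system with integer coefficients. For each prime $\ell$ let $\kappa^{(\ell)}$ be an $\ell$-adic limit point of $c(K_{\ell,m})$ as $m\to\infty$. By \eqref{local} it solves the system over the $\ell$-adic integers. Moreover $\kappa^{(\ell)}\sigma$ is a limit point of $c(C_{\ell,m})$.

By the Smith normal form and the Chinese remainder theorem, the system has an integral solution $\kappa$ that approximates any finite number of the $\kappa^{(\ell)}$ as closely as we wish. Lemma \ref{congr}, for the ranks $a$ and $b$, now gives bundles $K$ and $C$ of these ranks with $c(K)=\kappa$ and $c(C)=\kappa\sigma$.

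The Chern character is injective on $K^0(X)$, so $[E]-[K]=[F]-[C]$. This class has rank $k\ge d$. By (V2) it is the class of a bundle $G$, and \eqref{split} holds.
\end{proof}

If $b\ge d$, then every prime is tame. For $k=p\le q$ the theorem is therefore the criterion $q-p\ge d$ of \cite{etv,capf}. For other values of $k$ it gives the following.

\begin{corollary}\label{list}
Let $\Lambda$ be rational.
\begin{enumerate}
\item[(a)] If $1\le k\le\min(p,q)-\log_2\min(p,q)$, then $k/q\in\T(\Lambda)$ if and only if $p+q-2k\ge d$.
\item[(b)] Suppose that no prime $\ell<d$ divides more than $\lceil d/2\rceil$ of the numbers $p_iq_i$. Then $\T(\Lambda)$ consists of the numbers $k/q$ with $k\in\Z$ and
\[
 1\le k\le\min\Big\{p,\ q,\ \frac{p+q-d}2,\ \max(p,q)-\max(r,r')\Big\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The function $n-\log_2n$ is nondecreasing on the positive integers. Hence $r_\ell\le\log_2p\le p-k$ and $r'_\ell\le\log_2q\le q-k$, so every prime is tame.

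(b) Assume $a+b\ge d$, so that $b\ge\lceil d/2\rceil$. We must show that $k$ is admissible if and only if $\max(r,r')\le b$. Both statements hold if $b\ge d$, so let $b<d$. A prime $\ell<d$ satisfies $r_\ell+r_\ell'\le b$ and is tame. A prime $\ell\ge d$ exceeds $b$. By the proof of Theorem \ref{traces}(a), it is tame exactly when $\max(r_\ell,r_\ell')\le b$. Now apply both parts of the theorem.
\end{proof}

For non-rational lattices the traces can be read off from Rieffel's work. In that case every class of positive trace in $K_0(\A)$ is the class of a projective module, and projective modules with the same class are isomorphic \cite[Theorems 6.1 and 7.1]{ri88}. The group $\tr K_0(\A)$ was computed by Elliott \cite{el}. It contains $1$ and the values of the symplectic form on $\Lambda$, so it is dense in $\R$.

\begin{proposition}\label{nonrat}
If $\Lambda$ is non-rational, then
\[
 \T(\Lambda)=\{t\in\tr K_0(\A):\ 0<t\le\min(1,\vol(\Lambda)),\ \ 2t<1+\vol(\Lambda)\}.
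\]
\end{proposition}

\begin{proof}
The last inequality only excludes $t=\vol(\Lambda)=1$. So the conditions are necessary by Lemma \ref{basic} and the Balian-Low theorem, according to which a Gabor frame with atom in $M^1$ has $\vol(\Lambda)<1$ \cite{feka}.

Conversely, choose a class $x$ of trace $t$. Take $x=[\A]$ if $t=1$, and $x=[V]$ if $t=\vol(\Lambda)$. Each of $x$, $[\A]-x$ and $[V]-x$ is zero or has positive trace. By Rieffel's theorems there is a projection $P\in\A$ of trace $t$ such that $\A P$ is isomorphic to a direct summand of $V$. We may take $P\in\A^\infty$.

Let $h=Ph\in V$ be the image of $P$. Since $V$ is self-dual, there is $h_1\in V$ with ${}_\Lambda\langle h,h_1\rangle=P$. The Cauchy-Schwarz inequality gives $P\le\|h_1\|^2\,{}_\Lambda\langle h,h\rangle$, so ${}_\Lambda\langle h,h\rangle$ is invertible in $P\A P$. This remains true when we replace $h$ by a nearby element of $P\Sch$. Then $g=({}_\Lambda\langle h,h\rangle+1-P)^{-1/2}h$ lies in $\Sch$ and satisfies $P_g=P$.
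\end{proof}

It remains to extend \eqref{ineq} to atoms for which $\Phi_g$ may be discontinuous. We average $\Phi_g$ and restrict it to a well-chosen skeleton, a device from the theory of Sobolev maps \cite{wh,brni}. This suffices because the identities \eqref{factor} only involve cohomology up to degree $2\max(p,q)$.

\begin{lemma}\label{sobolev}
Let $\Lambda$ be rational, let $m=\min(\max(p,q),d)$, and let $g\in M^2_m$ be a Rieffel atom. Then $k=q\|g\|_2^2$ is a positive integer and $p+q-2k\ge d$.
\end{lemma}

\begin{proof}
Embed $E$ and $F$ smoothly and isometrically into a trivial bundle. Then $\Phi=\Phi_g$ is a matrix function in $H^m\cap L^\infty$. Its rank $\operatorname{Tr}\Phi^*\Phi$ is an integer-valued function in $H^1$, hence constant, and it equals $k$ by Proposition \ref{ZZ}(a). By the Gagliardo-Nirenberg inequality, $|\nabla\Phi|^{2m}$ is integrable. Given $\varepsilon>0$, we can thus write $|\nabla\Phi|^{2m}\le R+h$ with a constant $R$ and a function $h\ge0$ of integral less than $\varepsilon$.

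Let $Y$ be the union of the $2m$-dimensional coordinate subtori of $X$. Its $\delta$-neighborhood $Y_\delta$ has measure $O(\delta^{2d-2m})$. By Fubini's theorem there is $y\in X$ with $\int_{y+Y_\delta}h\le\varepsilon|Y_\delta|$. Let $\Phi_\delta(x)$ be the mean of $\Phi$ over the ball $B(x,\delta)$. For all $x\in y+Y$, Poincar\'e's inequality gives
\[
 \frac1{|B(x,\delta)|}\int_{B(x,\delta)}|\Phi-\Phi_\delta(x)|^{2m}
 \le c\,\delta^{2m-2d}\int_{B(x,\delta)}|\nabla\Phi|^{2m}
 \le c'(R\delta^{2m}+\varepsilon),
\]
with $c,c'$ independent of $\varepsilon$ and $\delta$. Take first $\varepsilon$ and then $\delta$ small. For each $x\in y+Y$ the matrix $\Phi_\delta(x)$ is then close to a partial isometry $\Phi(x')$ of rank $k$ with $x'\in B(x,\delta)$. So its compression to a map $E_x\to F_x$ has $k$ singular values above $2/3$ and all others below $1/3$. Deleting the small singular values gives a continuous map of constant rank $k$ over $y+Y$.

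Hence \eqref{split} and \eqref{factor} hold on $y+Y$. If $m=d$, then $y+Y=X$. Otherwise $m=\max(p,q)$, and all coefficients in \eqref{factor} have degree at most $2m$. The restriction $H^j(X)\to H^j(y+Y)$ is bijective for $j\le2m$. So $c_G,c_K,c_C$ lift to $X$, and the lifts satisfy \eqref{factor}. In both cases \eqref{key} holds on $X$, and Lemma \ref{obstr} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Lambda$ be a lattice in $\R^{2d}$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is non-rational, or rational with $p+q\ge d+2$, then there is $g\in\Sch$ such that $P_g$ is a nonzero projection in $\A^\infty$.
\item[(ii)] If $\Lambda$ is rational with $p+q\le d+1$, then $P_g$ has spectrum $[0,\|P_g\|]$ for every $g\in M^1$. In particular $P_g$ is never a nonzero projection.
\item[(iii)] In case {\rm(ii)}, the space $M^2_s$ contains a Rieffel atom if and only if $s<\max(p,q)$.
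\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Proposition \ref{nonrat}, or Corollary \ref{list}(a) with $k=1$.

(ii) By Lemma \ref{basic} and Proposition \ref{ZZ}, the spectrum of $P_g$ is the set of all eigenvalues of the matrices $\Phi_g(x)\Phi_g(x)^*$, $x\in X$. Suppose that it omits a number $\mu$ with $0<\mu<\|P_g\|$. Then the number of eigenvalues above $\mu$ is a constant $k\ge1$. Composing $\Phi_g$ with the corresponding spectral projection gives a continuous map of constant rank $k$. Lemma \ref{obstr} yields $p+q\ge d+2k\ge d+2$, a contradiction.

(iii) Here $\max(p,q)\le d$, so Lemma \ref{sobolev} excludes $s\ge\max(p,q)$. For the converse let $p\le q$; in the other case take adjoints. Choose a smooth line subbundle $L\subset E$ and a smooth section $\psi$ of $\Hom(L,F)$ that is transverse to the zero section. Let $\Phi$ be $\psi/|\psi|$ on $L$ and zero on $L^\perp$. This is a partial isometry of rank one almost everywhere.

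Near a zero of $\psi$, the $2q$ real components $y$ of $\psi$ in a unitary frame are part of a coordinate system. A smooth cutoff of $y/|y|$ on $\R^{2q}$ has Fourier transform $O(|\zeta|^{-2q})$, so it lies in $H^s$ for all $s<q$. Hence $\Phi\in H^s$ for these $s$. By Proposition \ref{ZZ}, $\Phi=\Phi_g$ for a Rieffel atom $g\in M^2_s$.
\end{proof}

As an example take the type $(1/2,1,\dots,1,2)$, where $p=q=2$. There is never a Gabor frame with atom in $M^1$, since $\vol(\Lambda)=1$. For $d=2$ there are nevertheless Rieffel atoms in $\Sch$. For $d\ge3$ they exist in $M_s^2$ exactly for $s<2$, whereas frame atoms exist only for $s<1$ \cite{capf}.

We also obtain the exact range of validity of the equivalence in \cite{lu11}.

\begin{theorem}\label{equiv}
For a lattice $\Lambda$ in $\R^{2d}$ the following are equivalent:
\begin{enumerate}
\item[(i)] Every nonzero $g\in M^1$ for which $P_g$ is a projection satisfies \eqref{WR}.
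\item[(ii)] Every nonzero $g\in\Sch$ for which $P_g$ is a projection satisfies \eqref{WR}.
\item[(iii)] $\Lambda^\circ\subset\Lambda$, or $\Lambda$ is rational with $p+q\le d+1$.
\end{enumerate}
In particular, for $\Lambda=\Z\times\theta\Z$ with $\theta>0$ they hold if and only if $1/\theta$ is an integer.
\end{theorem}

\begin{proof}
The inclusion $\Lambda^\circ\subset\Lambda$ means that $\Lambda$ is rational with $p=1$. Then the only possible trace is $1/q=\vol(\Lambda)$, and Lemma \ref{basic} gives (i). If $p+q\le d+1$, then (i) holds vacuously by Theorem \ref{main}. Clearly (i) implies (ii).

Suppose that (iii) fails. If $\Lambda$ is non-rational, then $\T(\Lambda)$ is infinite. If $\Lambda$ is rational, then $p\ge2$ and $1/q\in\T(\Lambda)$ by Corollary \ref{list}(a). In both cases $\T(\Lambda)$ contains a number other than $\vol(\Lambda)$, so (ii) fails by Lemma \ref{basic}.
\end{proof}

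\section{Final remarks}

Theorems \ref{main} and \ref{equiv} cover every lattice. In Theorem \ref{traces} the necessary and the sufficient conditions differ at the primes $\ell\le b$. For $d\le2$ this does not matter, since the hypothesis of Corollary \ref{list}(b) is void. For $a=1$ one can take all primes into account.

\begin{proposition}\label{corank}
Let $\Lambda$ be rational with $p\le q$, and let $a=1$, $b=d-1$ and $k\ge d$. Then $k$ is admissible if and only if $\gcd(p_1q_1,\dots,p_dq_d)$ divides $k-\sum_iq_i\alpha_i$.
\end{proposition}

\begin{proof}
By (V2), $k$ is admissible if and only if there is a line bundle $K$ such that the class $x=[K]+[F]-[E]$, of rank $d-1$, is the class of a bundle. The class $x+1$ is that of a bundle of rank $d$, which has a nowhere vanishing section exactly when its Euler class is zero. So the condition is $c_d(x)=0$.

Now $c_d(x)$ is the coefficient of $z^{-1}$ in $(z+c_1(K))(z+\eta)^q(z+\xi)^{-p}$. This coefficient is unchanged by the substitution $z\mapsto z-\xi$. Hence
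\[
 c_d(x)=\binom qdw^d+\binom q{d-1}w^{d-1}(c_1(K)-\xi).
\]
If $n_i$ is the coefficient of $t_i$ in $c_1(K)$, this is a fixed nonzero class times $k+\sum_iq_i(p_in_i-\alpha_i)$. The integers $n_i$ can be prescribed freely.
\end{proof}

\begin{theorem}\label{three}
Let $\Lambda$ be a rational lattice in $\R^6$ and $1\le k\le\min(p,q)$. Then $k/q\in\T(\Lambda)$ if and only if $p+q-2k\ge3$, with one exception: the value $k=\min(p,q)-1$ does not occur if $|p-q|=1$ and $p_1q_3>2$.
\end{theorem}

\begin{proof}
Let $p\le q$ and $a+b\ge3$. Every prime is tame unless $b=2$ and $p_1q_3>1$. In that case some prime divides exactly one of $p$ and $q$, and it does so at least three times. Hence $a=1$, $q=p+1$ and $k\ge6$.

Since $p$ and $q$ are coprime, the greatest common divisor in Proposition \ref{corank} is $p_1q_3$. We have $q_i\alpha_i\equiv-1$ modulo $p_i$, and $k=p-1=q-2$. So $k-\sum q_i\alpha_i$ is congruent to $2$ modulo $p_1$ and to $-2$ modulo $q_3$. Thus $k$ is admissible exactly when $p_1q_3\le2$.
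\end{proof}

For instance, for the type $(3/28,3,3)$ the traces are $k/28$ with $1\le k\le25$, although \eqref{ineq} allows $k=26$.

We have not determined $\T(\Lambda)$ for every lattice. The open cases have $d\ge4$, a prime $\ell<d$ that divides more than $\lceil d/2\rceil$ of the $p_iq_i$, and $1\le a<\log_2\min(p,q)$. Neither part of Theorem \ref{traces} can be reversed in general. Tameness of the small primes is not necessary, by the case $p_1q_3=2$ of Theorem \ref{three}, for example for the type $(2/9,2,2)$. Nor can the small primes be ignored. For the type $(8/q,8,8,8,8)$ with $q=8^5+3$, the value $k=8^5-1$ satisfies the conclusions of Lemmas \ref{obstr} and \ref{divis}, but it is excluded by Proposition \ref{corank}.

\end{document}
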